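\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dr}{\mathfrak{d}}
\newcommand{\est}{\widehat{\theta}}
\newcommand{\Rba}{R_{\rm Bayes}}

\title{On the Approximate Admissibility of Regularized Estimators\\ in Linear Regression with Gaussian Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Gaussian sequence model, no estimator improves on a convex regularized least squares estimator by more than a universal factor at every point of the parameter set. We determine what becomes of this property in linear regression with $n$ Gaussian covariate vectors, under Hellinger loss. We assume nothing about the dimension, the complexity of the parameter set or the restricted eigenvalues of the design. For symmetric sets and even penalties with a unique minimizer, the property holds with a universal constant, even for estimators that interpolate the data. Without symmetry it fails, by an amount that we identify. If the training error is at least $\rho^2$ times the noise variance, the largest possible factor of uniform improvement has exact order $\min(1/\rho,\sqrt n)$. For constrained least squares with no penalty, the factor is again universal once $\rho^2\gtrsim(\log n)/n$.
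\end{abstract}

\section{Introduction}
Linear regression with Gaussian covariates is a standard testing ground for high dimensional procedures. The data are
\begin{equation}\label{model}
Y=X\theta+\sigma\xi ,
\end{equation}
where $X\in\R^{n\times p}$ has independent $N(0,\Sigma)$ rows, $\Sigma$ is positive definite, $\sigma>0$, and $\xi\sim N(0,I_n)$ is independent of $X$. The parameter $\theta$ lies in a known nonempty closed convex set $\Theta\subseteq\R^p$. Throughout, a \emph{penalty} is a continuous convex function $f:\Theta\to\R$ with bounded sublevel sets, and $\est$ is any measurable minimizer over $\Theta$ of
\begin{equation}\label{obj}
J(\alpha):=\tfrac12\|Y-X\alpha\|^2+f(\alpha).
\end{equation}
Here $\|\cdot\|$ is the Euclidean norm. Examples include ridge regression, the LASSO, nuclear norm penalization and least squares over a compact convex set.

It is natural to ask whether all of these estimators share some optimality property. For the sequence model, an answer was found by \citet{Cha}. An estimator $\est$ is called \emph{$c$-admissible} over $\Theta$ if to each competing estimator $\dr$ there corresponds a point $\theta\in\Theta$ with
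\[
c\,R(\theta,\est)\le R(\theta,\dr),
\]
where $R$ denotes the risk. Chatterjee proved the following theorem for $f\equiv0$, and \citet{CGZ} extended it to penalties.

\begin{theorem}[\citealp{Cha,CGZ}]\label{old}
Let $W\sim N(\theta,I_p)$. Under squared error loss, the minimizer of $\frac12\|W-\alpha\|^2+f(\alpha)$ over $\Theta$ is $c$-admissible over $\Theta$ for a universal constant $c>0$.
\end{theorem}

Some condition on $f$ beyond convexity is needed here. For $\Theta=\R$ and $f(\alpha)=\lambda\alpha$ the estimator is $W-\lambda$, which loses a factor $1+\lambda^2$ everywhere.

Theorem \ref{old} rests on the strong convexity of the objective in the norm that measures the loss. This is lost in \eqref{model} when $p>n$. \citet{KPR} gave a short proof of Chatterjee's theorem and obtained a weaker form of it for random designs under additional assumptions. Their random design analysis involves isometry remainders, which measure the discrepancy between the empirical and population norms on the model. Such remainders can be far larger than the risks of interest. For instance, let $\Sigma=I$ and $\sigma=1$, and let $\Theta$ be the product of $[-1,1]$ and a ball of radius $2\sqrt{n/p}$ in $\R^{p-1}$, with $p$ very large. The minimax risk has order $1/n$, and yet $\Theta$ typically contains points at distance one with identical fitted values.

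We shall describe what is true in \eqref{model} with no assumption of this kind. Write $\|h\|_\Sigma^2=h^\top\Sigma h$. Our loss and risk are
\begin{equation}\label{loss}
L(\alpha,\theta):=\min\left(\|\alpha-\theta\|_\Sigma^2,\ \sigma^2\right),\qquad R(\theta,\dr):=\E_\theta L(\dr,\theta).
\end{equation}
Thus $L$ is the excess prediction error, capped at the noise level. The laws of one observation under $\alpha$ and $\theta$ have Hellinger affinity $(1+\|\alpha-\theta\|_\Sigma^2/4\sigma^2)^{-1/2}$, so $L/\sigma^2$ is equivalent to the squared Hellinger distance. Competitors may know $\Sigma$, $\sigma$ and $\Theta$.

The answer depends on how closely $\est$ fits the data. We say that $\est$ has \emph{residual level} $\rho\in[0,1]$ if
\begin{equation}\label{reslevel}
\P_\theta\left\{\|Y-X\est\|^2\ge\rho^2 n\sigma^2\right\}\ge\tfrac12\qquad\text{for every }\theta\in\Theta .
\end{equation}
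Every estimator has residual level $0$. Our main result is as follows.

\begin{theorem}\label{main}
There are universal constants $c,C>0$ such that the following statements hold for all $n$, $p$, $\Sigma$, $\sigma$, $\Theta$ and $f$.
\begin{enumerate}
\item[(a)] Suppose that $\Theta=-\Theta$, and that $f$ is even and has a unique minimizer. Then $\est$ is $c$-admissible over $\Theta$.
\item[(b)] Suppose that $f\equiv0$ and that $\est$ has residual level $\rho$ with $\rho^2\ge C\log(en)/n$. Then $\est$ is $c$-admissible over $\Theta$.
\item[(c)] Suppose that $\est$ has residual level $\rho>0$, or else that $f$ has a unique minimizer and $\rho=0$. Then $\est$ is $c\max(\rho,n^{-1/2})$-admissible over $\Theta$. Moreover, for every estimator $\dr$ there is a point $\theta\in\Theta$ with
\begin{equation}\label{additive}
R(\theta,\est)\le C\,R(\theta,\dr)+\frac{C\sigma^2}{\sqrt n+\rho n}.
\end{equation}
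\end{enumerate}
\end{theorem}

Part (a) covers every norm penalty on every symmetric set, however small the tuning parameter is. Because the constants are uniform, one can let the tuning parameter tend to zero. This gives a result for minimum norm interpolation.

\begin{corollary}\label{interp}
Let $\Theta$ be compact and let $\varphi$ be continuous and strictly convex on $\Theta$. Among the minimizers of $\|Y-X\alpha\|$ over $\Theta$, let $\widetilde\theta$ be the one at which $\varphi$ is smallest. Then $\widetilde\theta$ is $cn^{-1/2}$-admissible over $\Theta$. It is $c$-admissible if $\Theta=-\Theta$ and $\varphi$ is even.
\end{corollary}

Since the loss is capped, Theorem \ref{main} is of interest when the minimax risk is well below $\sigma^2$. In that regime the cap can be removed unless $\Theta$ is exponentially large.

\begin{corollary}\label{square}
There is a universal $c_0>0$ with the following property. Suppose that $\inf_\dr\sup_{\theta\in\Theta}R(\theta,\dr)\le c_0\sigma^2$ and that $\Theta$ has $\|\cdot\|_\Sigma$-diameter at most $\sigma e^{c_0n}$. Then Theorem \ref{main} also holds, with other universal constants, for the loss $\|\alpha-\theta\|_\Sigma^2$.
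\end{corollary}

\subsection{Connections to the normalized minimax risk}
Following \citet{CGZ}, we measure the room for uniform improvement by the normalized minimax risk
\[
R_{\rm nor}(\Theta;\est):=\inf_{\dr}\sup_{\theta\in\Theta}\frac{R(\theta,\dr)}{R(\theta,\est)},
\]
with $0/0=1$. Let $C^*(n,\rho)$ be its infimum over all $p,\Sigma,\sigma,\Theta,f$ and all minimizers $\est$ of \eqref{obj} that have residual level $\rho$. In the sequence model the corresponding infimum is a positive constant. Here it is not, and the loss in Theorem \ref{main}(c) is unavoidable.

\begin{theorem}\label{sharp}
There are universal constants $c,C>0$ such that, for all $n\ge1$ and $0<\rho\le1/2$,
\[
c\max\left(\rho,n^{-1/2}\right)\le C^*(n,\rho)\le C\max\left(\rho,n^{-1/2}\right).
\]
\end{theorem}

The upper bound comes from a truncated circular cone with a linear penalty. In this example $\est$ has risk at least $c\sigma^2/(\sqrt n+\rho n)$ at \emph{every} point of $\Theta$, while another estimator has risk at most $2\sigma^2/n$ everywhere. So the remainder in \eqref{additive} also has the right order. Comparing with Theorem \ref{main}(b), we see that a random design separates constraints from penalties, which Theorem \ref{old} treats alike.

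We do not settle two related questions. One is the exact value of the constant in Theorem \ref{old}, asked for by \citet{CGZ}. The other is whether the cap in \eqref{loss} can be removed when the minimax risk exceeds the noise level.

\subsection{Proof sketch}
As in \citet{Cha} and \citet{CGZ}, we construct a prior $w$ on $\Theta$ and compare $\int R(\theta,\est)\,w(d\theta)$ with the Bayes risk
\[
\Rba(w):=\inf_\dr\int R(\theta,\dr)\,w(d\theta).
\]
From those papers we take the idea of using the law of the maximizer of a Gaussian process as the prior. From \citet{KPR} we take the idea of centering it at a point without bias, and the observation that the origin is such a point in symmetric problems.

To bound the risk of $\est$ we use Gordon's inequality \citep{Gor}, in the manner of \citet{Sto} and \citet{TOH}. This tool was applied to interpolators by \citet{KZSS}. \citet{Han} used it to express the asymptotic risk of constrained least squares through the sequence model, under a nondegeneracy condition on the residual.

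We need to allow degenerate residuals, and then no single sequence model estimator describes $\est$. We work instead with a family $A_\ell$ of such estimators, indexed by the value $\ell$ of the objective. The relevant value of $\ell$ is selected by $\|\xi\|$, which fluctuates by an amount of order one. In a symmetric problem every $A_\ell$ is unbiased at the origin, so each of them yields a prior. In general, changing $\ell$ moves the mean of $A_\ell$, and the fluctuation of $\|\xi\|$ passes into $\est$ as an extra error that a competitor can avoid. We show that its squared size is at most of order $1/(\sqrt n+\rho n)$, and we build an example that attains this order.

Section \ref{rsk} states the risk bounds. Theorem \ref{main} and its corollaries are proved in Section \ref{mp}, and Theorem \ref{sharp} in Section \ref{eg}. The results of Section \ref{rsk} are proved in Section \ref{prr}.

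\section{Risk Behavior of $\est$}\label{rsk}
After a linear change of variables and a rescaling of $f$, we may assume that $\Sigma=I_p$, $\sigma=1$ and $\min_\Theta f=0$. We do so from now on. The letters $c,C$ denote positive universal constants that may change from line to line. We put
\[
\kappa:=\sqrt n,\qquad \mu:=16\kappa,\qquad Z\sim N(0,I_p).
\]
Note that $\E(\|\xi\|-\kappa)^2\le\E(\|\xi\|^2-n)^2/n=2$.

For a \emph{level} $\ell\ge0$, let
\[
K_\ell:=\{\alpha\in\Theta:f(\alpha)\le\ell\},\qquad a_\ell(\alpha):=\sqrt{2(\ell-f(\alpha))}\quad(\alpha\in K_\ell).
\]
The set $K_\ell$ is compact and convex, and $a_\ell$ is continuous and concave. For $\alpha\in\Theta$,
\begin{equation}\label{levelset}
J(\alpha)\le\ell\iff\alpha\in K_\ell\ \text{ and }\ \|Y-X\alpha\|\le a_\ell(\alpha).
\end{equation}
Fix a \emph{center} $\theta_0\in\R^p$. For $z\in\R^p$, define
\[
q_z(\alpha):=\frac\mu2\|\alpha-\theta_0\|^2-\langle z,\alpha-\theta_0\rangle,\qquad
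F_\ell(z):=\max_{\alpha\in K_\ell}\{a_\ell(\alpha)-q_z(\alpha)\}.
\]
Let $A_\ell(z)$ be the unique maximizer. It is the sequence model estimator with penalty $-a_\ell/\mu$ on $K_\ell$, evaluated at $\theta_0+z/\mu$. Set
\[
S_\ell(z):=a_\ell(A_\ell(z)),\qquad m(\ell):=\E F_\ell(Z),\qquad V_\ell:=\E\|A_\ell(Z)-\theta_0\|^2 .
\]
We write $m(\ell;\theta_0)$ when the center varies, and we call the level $\ell$ \emph{centered} if $\E A_\ell(Z)=\theta_0$. In that case $\theta_0\in K_\ell\subseteq\Theta$.

By Lemma \ref{basic} below, $m$ is continuous, nondecreasing and unbounded. For $\nu\ge0$, let $\ell(\nu)$ be the smallest level with $m(\ell)\ge\nu$, so that $m(\ell(\nu))=\max(\nu,m(0))$. The quantity that controls the risk is
\[
U(\nu):=V_{\ell(\nu)}+\frac{(m(0)-\nu)_+}{\kappa}.
\]

\begin{theorem}\label{risk}
Fix $\theta_0\in\R^p$ and $\theta\in\Theta$. Condition on $\xi$, and suppose that $\nu:=\|\xi\|\in[\kappa/2,3\kappa/2]$. For $t\ge1$, put
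\[
u:=U(\nu)+\|\theta-\theta_0\|^2+\frac{t^2}{n},\qquad r:=2000\sqrt u,\qquad \ell:=\ell(\nu+24\kappa u).
\]
Then $m(\ell)=\nu+24\kappa u$. If $r\le1$, then
\begin{equation}\label{tail}
\P_\theta\left\{J(\est)\le\ell\ \text{ and }\ \|\est-\theta\|<r\ \middle|\ \xi\right\}\ge1-24e^{-t^2/2}.
\end{equation}
Consequently,
\begin{equation}\label{riskbd}
R(\theta,\est)\le C\left(\E\min(U(\|\xi\|),1)+\min(\|\theta-\theta_0\|^2,1)+\frac1n\right).
\end{equation}
\end{theorem}

The next lemma collects the properties of $A_\ell$ that we need. Its last part describes the dependence on the level, and is the source of the rate in Theorem \ref{main}(c).

\begin{lemma}\label{basic}
The following statements hold for all levels $\ell,\ell'$.
\begin{enumerate}
\item The map $A_\ell$ is $\mu^{-1}$-Lipschitz. Also ${\rm Var}\,F_\ell(Z)\le V_\ell$, and for $t\ge1$,
\begin{equation}\label{lowertail}
\P\left\{F_\ell(Z)<m(\ell)-4t\sqrt{V_\ell}\right\}\le e^{-t^2/2}.
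\end{equation}
\item The maximum $\Gamma(\ell):=\max_{\theta_0}m(\ell;\theta_0)$ is attained, and $\ell$ is centered for every maximizing $\theta_0$. Both $m$ and $\Gamma$ are continuous, nondecreasing and unbounded on $[0,\infty)$.
\item For $\alpha\in K_\ell$ and $z\in\R^p$,
\begin{align}
a_\ell(\alpha)+\langle z,\alpha-\theta_0\rangle&\le F_\ell(z)+\mu\|A_\ell(z)-\theta_0\|\,\|\alpha-\theta_0\|,\label{lin}\\
(a_\ell(\alpha)-S_\ell(z))^2&\le2S_\ell(z)\{F_\ell(z)-a_\ell(\alpha)+q_z(\alpha)\}.\label{quad}
\end{align}
\item Fix $z$ and let $d:=|F_{\ell'}(z)-F_\ell(z)|$ and $D:=\|A_{\ell'}(z)-A_\ell(z)\|$. Then
\begin{equation}\label{stab}
\mu D^2\le2d,\qquad 2\mu S_\ell(z)D^2\le d^2,\qquad |S_{\ell'}(z)-S_\ell(z)|\le d.
\end{equation}
Moreover, $\E|F_{\ell'}(Z)-F_\ell(Z)|=|m(\ell')-m(\ell)|$, and for $\nu\ge0$,
\begin{equation}\label{crude}
V_{\ell'}\le2V_\ell+\frac{|m(\ell')-m(\ell)|}{4\kappa},\qquad U(\nu)\le2V_\ell+\frac{2|\nu-m(\ell)|}{\kappa}.
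\end{equation}
\end{enumerate}
\end{lemma}

Finally, $S_\ell$ serves as a proxy for the norm of the training residual.

\begin{lemma}\label{resid}
There is a universal $n_0$ such that the following holds for $n\ge n_0$ and $\theta_0\in\Theta$.
\begin{enumerate}
\item If $V_0\le1$ and $m(0)\ge\kappa+60$, then $\P_{\theta_0}\{Y=X\est\}>1/2$.
\item Suppose that $\kappa\le m(\ell^*)\le\kappa+60$ and $V_{\ell^*}\le1/\kappa$ for some level $\ell^*$. If $s\ge0$ satisfies $\P\{S_{\ell^*}(Z)>s\}\le0.01$, then
\[
\P_{\theta_0}\left\{\|Y-X\est\|\ge C(1+s)\right\}<1/2 .
\]
\end{enumerate}
\end{lemma}

\section{Proof of Theorem \ref{main}}\label{mp}
We use two standard facts about a $\lambda$-Lipschitz function $H$ of a standard Gaussian vector \citep{Led}. Its variance is at most $\lambda^2$, and each of the events $\pm(H-\E H)\ge\lambda t$ has probability at most $e^{-t^2/2}$ for $t\ge 0$.

The following lemma turns a risk bound into an admissibility statement.

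\begin{lemma}\label{prior}
Let $\ell$ be a centered level and let $\epsilon\ge1/n$. Suppose that for all $\theta\in\Theta$,
\begin{equation}\label{goal}
R(\theta,\est)\le C\left(\min(V_\ell,1)+\min(\|\theta-\theta_0\|^2,1)+\epsilon\right).
\end{equation}
Then there is a prior $w$ on $\Theta$ such that, for a constant $C'$ depending only on $C$,
\[
\int R(\theta,\est)\,w(d\theta)\le C'\Rba(w)+C'\min\left(\epsilon,\ n\epsilon\Rba(w)\right).
\]
In particular $\est$ is $(2C'n\epsilon)^{-1}$-admissible, and for every $\dr$ there is a point $\theta\in\Theta$ with $R(\theta,\est)\le C'R(\theta,\dr)+C'\epsilon$.
\end{lemma}

\begin{proof}
Write $V=V_\ell$. The Kullback--Leibler divergence between the laws of the data under $\theta$ and $\theta_0$ equals $n\|\theta-\theta_0\|^2/2$.

\emph{Case 1: $V\ge1/n$.} Let $w$ be the law of $A_\ell(Z)$. Fix $a\in\R^p$. Since $\ell$ is centered, $\|A_\ell(Z)-a\|$ has second moment at least $V$. Its variance is at most $\mu^{-2}\le V/256$, so its mean is at least $\frac34\sqrt V$. Hence
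\[
w\left\{\theta:\|\theta-a\|\le\sqrt V/2\right\}\le e^{-\mu^2V/32}=e^{-8nV}.
\]
We now apply Fano's method \citep[see, e.g.,][]{CGZb}. Let $P$ be the joint law of $\theta\sim w$ and the data. Let $Q$ be the law under which the data are drawn from $\P_{\theta_0}$ independently of $\theta\sim w$. Their divergence is $nV/2$. For any estimator $\dr$, the event $B=\{\|\dr-\theta\|\le\sqrt V/2\}$ has $Q(B)\le e^{-8nV}$. The data processing inequality gives $nV/2\ge8nV\,P(B)-\log2$, so $P(B)\le1/2$. Therefore
\begin{equation}\label{fano}
\Rba(w)\ge\frac18\min(V,1)\ge\frac1{8n}.
\end{equation}
By Jensen's inequality, $\int\min(\|\theta-\theta_0\|^2,1)\,w(d\theta)\le\min(V,1)$. Integrating \eqref{goal} gives the claim.

\emph{Case 2: $V<1/n$.} Let $\theta_1$ maximize $\|\theta-\theta_0\|$ over $\{\theta\in\Theta:\|\theta-\theta_0\|\le1/\kappa\}$, and let $\delta$ be the maximum. Take $w$ uniform on $\{\theta_0,\theta_1\}$. By Pinsker's inequality the two laws of the data are at total variation distance at most $1/2$. Since $L(a,\theta_0)+L(a,\theta_1)\ge\delta^2/4$ for every $a$, we get $\Rba(w)\ge\delta^2/16$.

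If $\delta=1/\kappa$, then $\Rba(w)\ge1/(16n)$ and the claim follows from \eqref{goal}. If $\delta<1/\kappa$, convexity forces all of $\Theta$ to lie within $\delta$ of $\theta_0$. Then $R(\theta,\est)\le4\delta^2\le64\Rba(w)$ on $\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{prior}, it suffices to find a center and a centered level that satisfy \eqref{goal}. We need $\epsilon=1/n$ for (a) and (b), and $\epsilon=2/(\kappa+\rho n)$ for (c).

\medskip
\textbf{Symmetric case.} Under the assumptions of (a), take $\theta_0=0$. Then $A_\ell(-z)=-A_\ell(z)$, so every level is centered. Also $K_0=\{0\}$, so $m(0)=0$ and $U(\nu)=V_{\ell(\nu)}$. Choose $\nu_0$ with $\min(U(\nu_0),1)\ge\E\min(U(\|\xi\|),1)$. Then \eqref{riskbd} gives \eqref{goal} for the level $\ell(\nu_0)$, with $\epsilon=1/n$.

\medskip
\textbf{General case.} We treat (b) and (c) together. Let $\ell^*$ be the smallest level with $\Gamma(\ell^*)\ge\kappa$, and let $\theta_0$ maximize $m(\ell^*;\cdot)$. The level $\ell^*$ is centered. Put $V:=V_{\ell^*}$. Since $R\le1$, inequality \eqref{goal} is trivial if $V>1$ or $n<n_0$. So assume that $V\le1$ and $n\ge n_0$.

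\emph{Step 1: we have $\kappa\le m(\ell^*)\le\kappa+60$.} If $\ell^*>0$, then $m(\ell^*)=\kappa$ by the continuity of $\Gamma$. Suppose that $\ell^*=0$. If $f$ had a unique minimizer we would have $\Gamma(0)=0<\kappa$. So $f$ has several minimizers, and our assumptions give $\rho>0$. Lemma \ref{resid}(1) and \eqref{reslevel} then show that $m(0)<\kappa+60$.

Write $\tau(\nu):=|\nu-m(\ell^*)|$. By Step 1, $\E\tau(\|\xi\|)^2\le C$. So \eqref{crude} yields
\begin{equation}\label{first}
\E U(\|\xi\|)\le2V+C/\kappa .
\end{equation}
If $V>1/\kappa$, then \eqref{first} and \eqref{riskbd} prove \eqref{goal} with $\epsilon=1/n$. Assume from now on that $V\le1/\kappa$. Choose $s\ge0$ with
\[
\P\{S_{\ell^*}(Z)>s\}\le0.01\le\P\{S_{\ell^*}(Z)\ge s\}.
\]
Lemma \ref{resid}(2) and \eqref{reslevel} give
\begin{equation}\label{srho}
\rho\kappa\le C(1+s).
\end{equation}

\emph{Step 2: proof of (b).} When $f\equiv0$, the map $A_\ell$ does not depend on $\ell$, and $s=\sqrt{2\ell^*}=m(\ell^*)-m(0)$. Hence, by concentration of $\|\xi\|$,
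\[
\E U(\|\xi\|)\le V+\frac{\E(\kappa+60-s-\|\xi\|)_+}{\kappa}\le V+\frac{Ce^{-c(1+s)^2}}{\kappa}.
\]
By \eqref{srho}, the last term is at most $C/n$ if the constant in (b) is large enough. Now \eqref{riskbd} gives \eqref{goal} with $\epsilon=1/n$.

\emph{Step 3: proof of (c).} By \eqref{riskbd} and \eqref{srho}, it is enough to show that
\begin{equation}\label{second}
\E U(\|\xi\|)\le C\left(V+\frac1n+\frac1{\kappa(1+s)}\right).
\end{equation}
For $s\le1$ this follows from \eqref{first}. Let $s>1$. Fix $\nu$, and write $\ell=\ell(\nu)$ and $\tau=\tau(\nu)$. Since $m(\ell)=\max(\nu,m(0))$ and $m(0)\le m(\ell^*)$, we have $|m(\ell)-m(\ell^*)|\le\tau$. By Markov's inequality, the three events
\[
S_{\ell^*}(Z)\ge s,\qquad |F_\ell(Z)-F_{\ell^*}(Z)|\le400\tau,\qquad\|A_{\ell^*}(Z)-\theta_0\|^2\le400V
\]
occur together with probability at least $1/200$. When they do, the second inequality of \eqref{stab} gives
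\[
\|A_\ell(Z)-\theta_0\|\le20\sqrt V+\frac{400\tau}{\sqrt{2\mu s}} .
\]
The left side has variance at most $\mu^{-2}$. By Chebyshev's inequality, its mean exceeds the right side by at most $15/\mu$. Thus
\[
V_{\ell(\nu)}\le C\left(V+\frac1n+\frac{\tau^2}{\kappa s}\right).
\]
It remains to bound the second term of $U(\nu)$, which vanishes unless $m(0)>\nu$. In that case we use $S_0\equiv0$ and the third inequality of \eqref{stab} to get
\[
s/100\le\E S_{\ell^*}(Z)\le m(\ell^*)-m(0)\le\tau .
\]
Hence $m(0)-\nu\le\tau\le100\tau^2/s$. Substituting $\nu=\|\xi\|$ and taking expectations proves \eqref{second}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{interp}]
Let $\est_\lambda$ minimize \eqref{obj} with $f=\lambda\varphi$, where $\lambda>0$. By Theorem \ref{main} it is $\gamma$-admissible, with $\gamma=cn^{-1/2}$ in general and $\gamma=c$ in the symmetric case. As $\lambda\downarrow0$, every limit point of $\est_\lambda$ is a least squares solution. Since also $\varphi(\est_\lambda)\le\varphi(\widetilde\theta)$, we have $\est_\lambda\to\widetilde\theta$. The risk functions therefore converge pointwise.

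The loss takes values in $[0,1]$ and is $2$-Lipschitz in $\theta$. By Pinsker's inequality, every risk function is then $(2+\kappa)$-Lipschitz. So the convergence is uniform on the compact set $\Theta$, and the inequality $\max_{\theta\in\Theta}\{R(\theta,\dr)-\gamma R(\theta,\est_\lambda)\}\ge0$ passes to the limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{square}]
For bounded $n$ the diameter is bounded and the two losses are equivalent on $\Theta$. So let $n$ be large, and put $\eta:=10^{-8}$. Use the center and the prior $w$ from the proof of Theorem \ref{main}. If $c_0$ is small, \eqref{fano} shows that every centered level has $V_\ell\le\eta/4$.

It follows that $U(\nu)\le\eta$ whenever $|\nu-\kappa|\le\eta\kappa/8$. In the symmetric case this holds because all levels are centered, and in the general case it follows from \eqref{crude} and Step 1. By concentration, $\|\theta-\theta_0\|^2\le\eta$ outside a set of $w$-measure at most $e^{-\mu^2\eta/8}$. Apply \eqref{tail} with $t^2=\eta n$. Under $w$, the event $\|\est-\theta\|>1$ has probability at most $Ce^{-c_1n}$, where $c_1>0$ does not depend on $c_0$.

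Removing the cap thus adds at most $Ce^{(2c_0-c_1)n}\le C/n$ to the average risk of $\est$, if $c_0\le c_1/4$. This is at most $C\Rba(w)$, except when $\delta<1/\kappa$ in Lemma \ref{prior}. In that case $\Theta$ has diameter at most one and nothing is added. The risk of a competitor can only increase when the cap is removed.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{eg}
The lower bound is Theorem \ref{main}(c). Since $R_{\rm nor}\le1$, we may assume in proving the upper bound that $n$ exceeds a large universal constant. Put
\[
s:=\rho\kappa+4\le\kappa-1,\qquad M:=\frac1{320\sqrt{s\kappa}} .
\]
For a large integer $N$, let $p=N+1$ and
\[
\Theta:=\left\{(M\omega,v)\in\R\times\R^N:\ |\omega|\le1,\ \sqrt N\|v\|\le\kappa-s+\omega\right\},\qquad f(M\omega,v):=s(\omega+1).
\]
Write $X=[x,G]$ with $x\in\R^n$, and let $\theta=(M\omega_0,v_0)\in\Theta$ be arbitrary. We show that the first coordinate of $\est$ follows $\|\xi\|-\kappa$, whatever the value of $\theta$.

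\emph{The profile objective.} For $|\omega|\le1$, define
\[
D(\omega):=\|\xi-M(\omega-\omega_0)x\|,\qquad e(\omega):=(D(\omega)-\kappa+s-\omega)_+,\qquad j(\omega):=\tfrac12e(\omega)^2+s(\omega+1).
\]
For $\eta>0$, let $H$ be the event that $\|Gv_0\|\le\eta$ and all $n$ singular values of $G/\sqrt N$ lie in $[1-\eta,1+\eta]$. We have $\|v_0\|^2\le n/N$. So for fixed $n$ and $\eta$, $\P(H)\to1$ as $N\to\infty$, uniformly in $\theta$.

On $H$, the image under $G$ of the ball of permitted values of $v$ lies between the centered balls of radii $(1\mp\eta)(\kappa-s+\omega)$ in $\R^n$. Hence
\begin{equation}\label{profile}
\Big|\min_{v:(M\omega,v)\in\Theta}\|Y-M\omega x-Gv\|-e(\omega)\Big|\le\eta(\kappa+1)\qquad\text{for all }|\omega|\le1.
\end{equation}

\emph{The residual level.} If $|\langle x,\xi\rangle|\le2\|\xi\|$, projecting onto $\xi$ gives $D(\omega)\ge\|\xi\|-4M$. If also $\|\xi\|\ge\kappa-2$, then $e(\omega)\ge s-3.1$ for all $\omega$. For large $n$ these two conditions hold together with probability at least $0.9$. By \eqref{profile}, for small $\eta$ and large $N$ the residual has norm at least $s-4=\rho\kappa$ with probability at least $1/2$. So $\est$ has residual level $\rho$.

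\emph{The risk of $\est$.} Consider the events
\[
E_\pm:=\left\{3\le\pm(\|\xi\|-\kappa)\le4,\quad\|x\|^2\le2n,\quad|\langle x,\xi\rangle|\le2\|\xi\|\right\}.
\]
As $n\to\infty$, $\|\xi\|-\kappa$ converges in law to $N(0,1/2)$. So both events have probability at least a universal $c>0$. On either of them $D\ge\kappa/2$, and
\[
|D'(\omega)|\le\frac{M(2M\|x\|^2+|\langle x,\xi\rangle|)}{D(\omega)}\le8\kappa M^2+8M\le\frac1{20s}.
\]
Since $D(\omega_0)=\|\xi\|$, it follows that $|D(\omega)-\|\xi\||\le0.1$. Thus $e\ge s+1.9$ throughout $[-1,1]$ on $E_+$, and $e\le s-1.9$ throughout $[-1,1]$ on $E_-$. From $j'=s-e\,(1-D')$ we conclude that
\[
j'\le-1\ \text{ on }E_+,\qquad j'\ge1\ \text{ on }E_- .
\]
On $E_\pm$ we also have $e\le s+6$. By \eqref{profile} we can therefore choose $\eta$, depending only on $n$, so that $|\min_vJ(M\omega,v)-j(\omega)|<1/4$ for all $\omega$ on $E_\pm\cap H$. The first coordinate of $\est$ is then at least $M/2$ on $E_+\cap H$ and at most $-M/2$ on $E_-\cap H$. On one of these events it differs from $M\omega_0$ by at least $M/2$. For large $N$ we obtain
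\[
R(\theta,\est)\ge cM^2\ge\frac{c'}{\rho n+\sqrt n}\qquad\text{for every }\theta\in\Theta,
\]
with a universal $c'>0$.

\emph{A better estimator.} Let $\dr:=(\langle x,Y\rangle/\|x\|^2,\,0)$. Its mean squared error is
\[
\frac{1+\|v_0\|^2}{n-2}+\|v_0\|^2\le\frac2n
\]
for every $\theta\in\Theta$, when $N$ is large. Hence $R_{\rm nor}(\Theta;\est)\le C(\rho+n^{-1/2})$. \qed

\section{Proofs of Theorem \ref{risk} and Lemmas \ref{basic} and \ref{resid}}\label{prr}
We begin with Lemma \ref{basic}, on which the other two proofs depend.

\begin{proof}[Proof of Lemma \ref{basic}]
\textbf{1.} Proximal maps are $1$-Lipschitz, so $A_\ell$ is $\mu^{-1}$-Lipschitz. The function $F_\ell$ is a maximum of affine functions with a unique maximizer. It is therefore convex and differentiable, with gradient $A_\ell(z)-\theta_0$. The Gaussian Poincar\'e inequality gives ${\rm Var}\,F_\ell(Z)\le V_\ell$. By the inequalities of Chebyshev and Markov, the closed set
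\[
B:=\left\{z:F_\ell(z)\ge m(\ell)-2\sqrt{V_\ell},\ \|\nabla F_\ell(z)\|\le2\sqrt{V_\ell}\right\}
\]
has Gaussian measure at least $1/2$. By the Gaussian isoperimetric inequality, $Z$ lies within distance $t$ of $B$ with probability at least $1-e^{-t^2/2}$. When it does, convexity gives $F_\ell(Z)\ge m(\ell)-2(1+t)\sqrt{V_\ell}$. This proves \eqref{lowertail}.

\textbf{2.} Since $K_\ell$ is compact, $m(\ell;\theta_0)$ is continuous in $\theta_0$ and tends to $-\infty$ as $\|\theta_0\|\to\infty$. So the maximum is attained. Let $\theta_1:=\E A_\ell(Z)$. Using $A_\ell(Z)$ as a candidate in the problem with center $\theta_1$, we find
\[
m(\ell;\theta_1)\ge m(\ell;\theta_0)+\frac\mu2\|\theta_1-\theta_0\|^2 .
\]
So $\theta_1=\theta_0$ at a maximizer.

Monotonicity in $\ell$ is clear. A fixed candidate $\alpha_0\in K_0$ gives $m(\ell)\ge\sqrt{2\ell}-\frac\mu2\|\alpha_0-\theta_0\|^2$, so $m$ and $\Gamma$ are unbounded. The function $a_\ell(\alpha)-q_z(\alpha)$ is jointly concave in $(\ell,\alpha,\theta_0)$ on a convex domain. Hence $m$ and $\Gamma$ are concave, and so continuous on $(0,\infty)$. As $\ell\downarrow0$, the compact sets $K_\ell$ decrease to $K_0$, so their Hausdorff distance $h_\ell$ from $K_0$ tends to zero. For $\ell\le1$ and $\theta_0$ in a bounded set,
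\[
0\le F_\ell(z)-F_0(z)\le\sqrt{2\ell}+h_\ell(\|z\|+b_0),
\]
where $b_0$ does not depend on $\ell$, $z$ or $\theta_0$. The maximizing centers lie in $K_1$. Continuity of both $m$ and $\Gamma$ at zero follows.

\textbf{3.} Write $A,S,F,q$ for $A_\ell(z),S_\ell(z),F_\ell(z),q_z$. Let $\phi(\alpha):=a_\ell(\alpha)+\langle z,\alpha-\theta_0\rangle$. The optimality of $A$ gives $\phi(\alpha)\le\phi(A)+\mu\langle A-\theta_0,\alpha-A\rangle$. Since $\phi(A)=F+\frac\mu2\|A-\theta_0\|^2$, this implies \eqref{lin}.

Next, $A$ minimizes $\frac12(F+q(\alpha))_+^2+f(\alpha)$ over the whole of $\Theta$. Indeed, this function equals $\ell$ at $A$. It is at least $\ell$ on $K_\ell$, because $F+q\ge a_\ell$ there, and it exceeds $\ell$ outside $K_\ell$. As $F+q(A)=S$ and $q$ is quadratic, the first order condition reads
\begin{equation}\label{kkt}
S\left(q(\alpha)-q(A)-\frac\mu2\|\alpha-A\|^2\right)+f(\alpha)-f(A)\ge0\qquad\text{for all }\alpha\in\Theta .
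\end{equation}
For $\alpha\in K_\ell$, substitute $f(\alpha)-f(A)=(S^2-a_\ell(\alpha)^2)/2$ and $q(A)=S-F$. Dropping the term containing $\mu$ and rearranging gives \eqref{quad}.

\textbf{4.} Let $A',S',F'$ be the corresponding quantities at level $\ell'$. For the first inequality of \eqref{stab} we may assume that $\ell\le\ell'$. Then $A\in K_{\ell'}$, and strong concavity gives
\[
F'\ge a_{\ell'}(A)-q(A)+\frac\mu2D^2\ge F+\frac\mu2D^2 .
\]
For the other two, add \eqref{kkt} with $\alpha=A'$ to the same inequality at level $\ell'$ with $\alpha=A$. The result is
\[
\frac\mu2(S+S')D^2\le(S-S')(q(A')-q(A))=(S-S')(F-F')-(S-S')^2 .
\]
The right side is at most $d^2/4$, which gives the second inequality. It is also nonnegative, which gives the third.

The formula for $\E|F_{\ell'}-F_\ell|$ holds because $F_\ell$ is monotone in $\ell$. Taking expectations in $\|A'-\theta_0\|^2\le2\|A-\theta_0\|^2+4d/\mu$ proves the first half of \eqref{crude}. The second half follows because $|m(\ell(\nu))-m(\ell)|$ and $(m(0)-\nu)_+$ are both at most $|\nu-m(\ell)|$.
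\end{proof}

We next recall the convex Gaussian min-max theorem \citep{TOH}. Let $\mathcal H\subset\R^p$ and $\mathcal V\subset\R^n$ be nonempty and compact, and let $\psi$ be continuous on $\mathcal H\times\mathcal V$. Let $G\in\R^{n\times p}$, $g\in\R^n$ and $Z\in\R^p$ have independent standard normal entries. Define
\begin{align*}
\Phi&:=\min_{h\in\mathcal H}\max_{v\in\mathcal V}\{v^\top Gh+\psi(h,v)\},\\
\Psi&:=\min_{h\in\mathcal H}\max_{v\in\mathcal V}\{\|h\|\langle g,v\rangle-\|v\|\langle Z,h\rangle+\psi(h,v)\}.
\end{align*}
The theorem states that $\P\{\Phi<y\}\le2\P\{\Psi\le y\}$ for every real $y$. If both sets are convex and $\psi$ is convex-concave, then also $\P\{\Phi>y\}\le2\P\{\Psi\ge y\}$.

Fix $\xi$, $\theta$, $\ell$ and a compact set $K\subseteq K_\ell$. We apply the theorem with $G=-X$, $\mathcal H=K-\theta$, $\mathcal V$ the unit ball and $\psi(h,v)=\langle v,\xi\rangle-a_\ell(\theta+h)$. By \eqref{levelset}, $\Phi\le0$ exactly when $J(\alpha)\le\ell$ for some $\alpha\in K$. Since $a_\ell\ge0$, the event $\{\Psi\le0\}$ equals
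\[
E_K:=\Big\{\exists\,\alpha\in K:\ \big\|\xi+\|\alpha-\theta\|g\big\|\le a_\ell(\alpha)+\langle Z,\alpha-\theta\rangle\Big\}.
\]
Letting $y\downarrow0$, we obtain
\begin{align}
\P_\theta\{J(\alpha)\le\ell\text{ for some }\alpha\in K\mid\xi\}&\le2\P(E_K),\label{g1}\\
\P_\theta\{J(\alpha)>\ell\text{ for all }\alpha\in K\mid\xi\}&\le2\P(E_K^c)\quad\text{if $K$ is convex.}\label{g2}
\end{align}
Both statements are trivially true for empty $K$.

We also need two elementary estimates. Let $\nu=\|\xi\|\in[\kappa/2,3\kappa/2]$ and $1\le t\le\kappa/4$. The event
\[
\mathcal G_t:=\left\{\kappa/2\le\|g\|\le3\kappa/2,\ |\langle\xi,g\rangle|\le t\nu\right\}
\]
has probability at least $1-4e^{-t^2/2}$. On $\mathcal G_t$,
\begin{align}
\|\xi+yg\|&\le\nu+t^2/\kappa+3\kappa y^2&&\text{for }y\ge0,\label{up}\\
\|\xi+yg\|&\ge\nu+\kappa y^2/36&&\text{for }24t/\kappa\le y\le1.\label{low}
\end{align}
To see this, put $\Delta:=\|\xi+yg\|^2-\nu^2=2y\langle\xi,g\rangle+y^2\|g\|^2$. Then $\|\xi+yg\|\le\nu+\Delta/(2\nu)\le\nu+yt+\frac94\kappa y^2$, and $yt\le t^2/\kappa+\kappa y^2/4$ gives \eqref{up}. In the range of \eqref{low} we have $\Delta\ge\kappa^2y^2/8$ and $\|\xi+yg\|+\nu\le9\kappa/2$, and dividing gives \eqref{low}.

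\begin{proof}[Proof of Theorem \ref{risk}]
Write $b:=\|\theta-\theta_0\|$. By the definition of $u$,
\[
b\le\sqrt u,\qquad t\le\kappa\sqrt u,\qquad\nu\le m(\ell(\nu))\le\nu+\kappa u .
\]
In particular $m(0)\le\nu+\kappa u$, so $m(\ell)=\nu+24\kappa u$. By \eqref{crude}, $V_\ell\le2u+6u\le9u$. Assume that $r\le1$, which implies $t\le\kappa/4$.

\emph{Step 1: the level $\ell$ is reached near $\theta$.} Let $K:=\{\alpha\in K_\ell:\|\alpha-\theta\|\le r\}$ and $A:=A_\ell(Z)$. By Lemma \ref{basic}(1) and concentration, with probability at least $1-7e^{-t^2/2}$ the event $\mathcal G_t$ occurs and
\[
F_\ell(Z)\ge\nu+12\kappa u,\qquad\|A-\theta_0\|\le4\sqrt u,\qquad\langle Z,\theta_0-\theta\rangle\ge-tb\ge-\kappa u .
\]
In that case $\|A-\theta\|\le5\sqrt u$, so $A\in K$. Furthermore
\begin{align*}
a_\ell(A)+\langle Z,A-\theta\rangle&=F_\ell(Z)+8\kappa\|A-\theta_0\|^2+\langle Z,\theta_0-\theta\rangle\\
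&\ge\nu+11\kappa u+8\kappa\|A-\theta_0\|^2\\
&\ge\nu+t^2/\kappa+3\kappa\|A-\theta\|^2 ,
\end{align*}
where we used $\|A-\theta\|^2\le2\|A-\theta_0\|^2+2u$. By \eqref{up}, $E_K$ occurs. So by \eqref{g2}, the set $\{J\le\ell\}$ meets $K$ with conditional probability at least $1-14e^{-t^2/2}$.

\emph{Step 2: the level $\ell$ is not reached at distance $r$.} Let $K':=\{\alpha\in K_\ell:\|\alpha-\theta\|=r\}$, which we may assume nonempty. The function
\[
H(Z):=\max_{\alpha\in K'}\{a_\ell(\alpha)+\langle Z,\alpha-\theta\rangle\}
\]
is $r$-Lipschitz. By \eqref{lin},
\[
\E H\le m(\ell)+\mu\sqrt{V_\ell}\,(r+b)\le\nu+72\kappa u+48\kappa r\sqrt u .
\]
So with probability at least $1-e^{-t^2/2}$,
\[
H\le\E H+tr\le\nu+50\kappa r\sqrt u=\nu+\kappa r^2/40 .
\]
If $\mathcal G_t$ also occurs, \eqref{low} with $y=r$ rules out $E_{K'}$. By \eqref{g1}, the set $\{J\le\ell\}$ meets $K'$ with conditional probability at most $10e^{-t^2/2}$.

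\emph{Step 3: conclusion.} The set $\{\alpha\in\Theta:J(\alpha)\le\ell\}$ is convex. If it meets $K$ and misses $K'$, it is nonempty and lies in the open ball of radius $r$ around $\theta$. It then contains $\est$. This proves \eqref{tail}.

Since $L\le1$, we have $\P_\theta\{L(\est,\theta)>r^2\mid\xi\}\le24e^{-t^2/2}$ for every $t\ge1$, whether or not $r\le1$. Integrating over $t$ gives
\[
\E_\theta[L(\est,\theta)\mid\xi]\le C\min\left(U(\nu)+b^2+1/n,\ 1\right).
\]
Finally, $\|\xi\|\notin[\kappa/2,3\kappa/2]$ with probability at most $8/n$. This proves \eqref{riskbd}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{resid}]
Take $\theta=\theta_0$ and $t=10$. Condition on $\xi$ with $|\nu-\kappa|\le10$, where $\nu=\|\xi\|$. This event has probability at least $0.98$.

\textbf{1.} Let $A:=A_0(Z)$. By \eqref{lowertail}, with probability at least $1-5e^{-50}$ the event $\mathcal G_{10}$ occurs and $F_0(Z)\ge\kappa+20\ge\nu+10$. Then
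\[
a_0(A)+\langle Z,A-\theta_0\rangle\ge\nu+10+8\kappa\|A-\theta_0\|^2 ,
\]
and \eqref{up} shows that $E_{K_0}$ occurs at level $0$. By \eqref{g2}, $J(\est)=0$ with conditional probability at least $1-10e^{-50}$. This implies the claim.

\textbf{2.} Let $u$, $r$ and $\ell$ be as in Theorem \ref{risk}. By \eqref{crude}, $u\le C/\kappa$. Hence $r\le1$ for large $n$, and
\[
\mu r^2\le C,\qquad m(\ell)\le\nu+C,\qquad|m(\ell)-m(\ell^*)|\le C,\qquad V_\ell\le C .
\]
For $T>0$, let $K:=\{\alpha\in K_\ell:\|\alpha-\theta_0\|\le r,\ a_\ell(\alpha)\ge T\}$. We use Lemma \ref{basic}(1), the third inequality of \eqref{stab}, and the inequalities of Chebyshev and Markov. They show that, with probability at least $0.96$,
\[
|\langle\xi,g\rangle|\le10\nu,\qquad F_\ell(Z)\le\nu+C,\qquad S_\ell(Z)\le s+C .
\]
Suppose that these inequalities hold and that $\alpha\in K$ satisfies the condition in $E_K$. Projecting onto $\xi$ gives $\|\xi+yg\|\ge\nu-10$ for $0\le y\le1$. Therefore
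\[
a_\ell(\alpha)-q_Z(\alpha)\ge\nu-10-\mu r^2/2\ge F_\ell(Z)-C .
\]
By \eqref{quad}, $a_\ell(\alpha)\le S_\ell(Z)+\sqrt{2CS_\ell(Z)}\le C_1(1+s)$ for a universal $C_1$. Taking $T=2C_1(1+s)$, we conclude that $\P(E_K)\le0.04$.

On the event in \eqref{tail}, \eqref{levelset} gives $\|Y-X\est\|\le a_\ell(\est)$. If also $\|Y-X\est\|\ge T$, then $\est$ is a point of $K$ with $J(\est)\le\ell$. By \eqref{tail} and \eqref{g1},
\[
\P_{\theta_0}\{\|Y-X\est\|\ge T\}\le0.02+24e^{-50}+0.08<1/2 .\qedhere
\]
\end{proof}

\end{document}
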